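\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ddiv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Foliations of any rank on klt varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

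\begin{document}

\begin{abstract}
Let $(X,B)$ be a projective klt pair and let $D$ be a nef divisor such that $D-(K_X+B)$ is nef and big. For every log canonical foliation $\cF$ on $X$, of any rank, we find a log canonical pair $(X,\Gamma)$ with $K_X+\Gamma\sim_\Q K_\cF+D$. In particular, $D=0$ is allowed on every variety of Fano type. This replaces the toroidal and global generation hypotheses in a theorem of Spicer and Tasin by a numerical condition, which is necessary up to an arbitrarily small ample divisor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the canonical divisor of a foliation can be written as the log canonical divisor of an ordinary pair, the theorems of classical birational geometry apply to it. Spicer and Tasin \cite[Theorem 1.1]{ST} found such a pair for log canonical foliations of rank one, assuming that a twist of the logarithmic tangent sheaf is locally free and globally generated. In this paper we show that the hypotheses of the base point free theorem suffice, in every rank and with no assumption on the tangent sheaf.

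\begin{theorem}\label{thm:main}
Let $X$ be a normal projective variety and let $B$, $D$, $\D$ be $\Q$-divisors on $X$. Assume that:
\begin{enumerate}
\item $(X,B)$ is klt;
\item $D$ is nef, and $D-(K_X+B)$ is nef and big;
\item $(\cF,\D)$ is a log canonical foliated pair on $X$, of any rank.
\end{enumerate}
Then there is a $\Q$-divisor $\Gamma\ge0$ such that $(X,\D+\Gamma)$ is log canonical and
\[
K_X+\D+\Gamma\sim_\Q K_\cF+\D+D.
\]
\end{theorem}

For example, let $X$ be klt and let $A$ be an ample $\Q$-divisor, however small. One may take $D=A$ if $-K_X$ is nef, and $D=K_X+A$ if $K_X$ is nef.

Condition (2) is sharp. If the conclusion holds for all log canonical foliated pairs on $X$, then $D+A$ satisfies (2), with a suitable $B$, for every ample $A$ (Example \ref{ex:nec}). The word ``big'' cannot be removed (Example \ref{ex:big}).

Theorem \ref{thm:main} follows from a bound on base ideals which holds for arbitrarily singular foliations. Write $\ld$ for log discrepancies and $\fb(L)$ for the base ideal of $|L|$.

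\begin{theorem}\label{thm:base}
Assume (1) and (2), with $X$ $\Q$-factorial, and let $\cF$ be any foliation on $X$. Then there is an integer $m>0$ such that, for every prime divisor $E$ over $X$,
\[
\tfrac1m\ord_E\fb\big(m(K_\cF-K_X+D)\big)\le \ld(E,X)-\ld(E,\cF).
\]
\end{theorem}

In \cite{ST} the pair $(X,B)$ is toroidal, and $\Gamma$ is the tangency divisor of $\cF$ with $\dim X-1$ general sections of $T_X(-\log B)\otimes\cO(D)$. (This construction appears to give the twist $(\dim X-1)D$ rather than $D$. The applications there all have $D=0$.) When it is available, it has the advantage that $\Gamma$ is reduced. In the generality of Theorem \ref{thm:main} the denominators of $\Gamma$ cannot be bounded, even on smooth surfaces with $D$ Cartier (Example \ref{ex:coeff}).

We now state some consequences.

\subsection{Varieties of Fano and Calabi--Yau type}

The untwisted case of \cite{ST} requires $X$ to be log homogeneous. The next statement covers all klt Fano varieties, including those with no vector fields.

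\begin{corollary}[No twist]\label{cor:zero}
Let $(X,B)$ be a projective klt pair with $-(K_X+B)$ nef, and let $(\cF,\D)$ be a log canonical foliated pair on $X$. Assume that $-(K_X+B)$ is big or that $K_\cF-K_X$ is big. Then there is $\Gamma\ge0$ such that $(X,\D+\Gamma)$ is log canonical and $K_X+\D+\Gamma\sim_\Q K_\cF+\D$.
\end{corollary}

The second alternative holds whenever $K_\cF$ is big.

\subsection{Vanishing and base point free theorems}

\begin{corollary}[Kodaira vanishing]\label{cor:van}
Let $(X,B)$ be a projective klt pair with $-(K_X+B)$ nef, and let $(\cF,\D)$ be a log canonical foliated pair on $X$. If $L$ is Cartier and $L-(K_\cF+\D)$ is ample, then $H^i(X,L)=0$ for $i>0$.
\end{corollary}

Theorem \ref{thm:main} can be iterated, and this gives a result with no positivity assumption on $X$. See the survey \cite{CS} for earlier work on the minimal model program for foliations.

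\begin{corollary}[Base point freeness]\label{cor:bpf}
Let $(X,B)$ be a projective klt pair, let $(\cF,\D)$ be a log canonical foliated pair on $X$, and let $A$ be an ample $\Q$-divisor. If $K_\cF+\D+A$ is nef, then it is semiample.
\end{corollary}

\subsection{Sketch of proof}

The foliation is defined by a $q$-form $\omega$ with values in $N=K_\cF-K_X$. The right hand side in Theorem \ref{thm:base} is the order of $\omega$ along $E$ as a logarithmic form. So we need pluri-sections of $N+D$ which vanish no more than $\omega$ does. In \cite{ST} such sections come from contracting $\omega$ with vector fields.

We use a Monge--Amp\`ere equation instead. Perturb $N+D$ by a small ample divisor. On a Fujita approximation of this class we construct a K\"ahler metric $g$, with potential $\varphi$, whose Ricci curvature is bounded below by means of (2). The Bochner formula gives $|\omega|_g^2\le Ce^{\varphi}$ outside a set of small measure. Reading this inequality near $E$ bounds the asymptotic multiplicity of $N+D$ (Theorem \ref{thm:sigma}). A relative minimal model program and an approximation result on klt varieties (Proposition \ref{prop:unif}) then produce a single linear system which works for all $E$.

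The use of the Bochner formula with regularised Monge--Amp\`ere equations follows Enoki \cite{Eno} and Guenancia \cite{Gue}. The pseudo-effectivity in Theorem \ref{thm:sigma} is essentially due to Campana--P\u aun \cite{CP} and Ou \cite{Ou}, who argue differently. The non-negativity of its right hand side comes from the extension theorem of \cite{GKKP}. The new point is the bound on multiplicities.

Our method does not control denominators. In particular, it does not extend the descending chain condition for volumes proved in \cite{ST}, and we leave the following open.

\begin{question}
Suppose that $X$ is of Fano type, $D=0$ and $\D$ is reduced. Can the denominators of $\Gamma$ be bounded in terms of $\dim X$?
\end{question}

\section{Singularities of foliations}

\textbf{Notations.}
The ground field is $\C$, and divisors have rational coefficients unless they are called integral or Cartier. For pairs we follow \cite{KM}, and we put $\ld(E,X,\D)=a(E,X,\D)+1$. We often omit pullbacks from the notation.

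A {\bf foliation} $\cF$ is a saturated subsheaf $T_\cF\subset T_X$ closed under the Lie bracket, and $\cO(-K_\cF)\cong\det T_\cF$. A {\bf foliated pair} $(\cF,\D)$ has $\D\ge0$ and $K_\cF+\D$ $\Q$-Cartier. Put $\varepsilon(E)=0$ if $E$ is invariant and $\varepsilon(E)=1$ otherwise. The pair is {\bf log canonical} if $\ld(E,\cF,\D):=a(E,\cF,\D)+\varepsilon(E)\ge0$ for all prime divisors $E$ on or over $X$. Closure under the bracket will never be used.

A {\bf divisorial valuation} is a positive multiple of some $\ord_E$. Invariants of prime divisors are extended to these by homogeneity, and by $0$ to the trivial valuation.

For $L$ pseudo-effective, $\sigma_E(L)$ is Nakayama's asymptotic multiplicity. It equals $\inf_m\frac1m\ord_E\fb(mL)$ if $L$ is big, and $\lim_{t\to0^+}\sigma_E(L+tA)$, with $A$ ample, in general. We use two facts from \cite[Chapter III, \S5]{Nak}. If $\pi$ is a birational morphism and $R\ge0$ is $\pi$-exceptional, then
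\begin{equation}\label{eq:s1}
\sigma_E(\pi^*L+R)=\sigma_E(L)+\ord_ER .
\end{equation}
If $h\colon X\to T$ is surjective and $v$ is the restriction of $\ord_E$ to $\C(T)$, then
\begin{equation}\label{eq:s2}
\sigma_E(h^*L)\ge\sigma_v(L).
\end{equation}

\subsection{Logarithmic order of a form}

Let $\omega\ne0$ be a rational $q$-form and let $E$ be a prime divisor on a normal model $Y$. We write $\ord_E\omega$ and $\ord^{\log}_E\omega$ for the orders of $\omega$ at the generic point of $E$ as a section of $\Omega^q_Y$ and of $\Omega^q_Y(\log E)$ respectively. We put $\ddiv_Y\omega=\sum_E(\ord_E\omega) E$.

The order $\ord_E^{\log}$ is superadditive under wedge products. Logarithmic forms pull back to logarithmic forms. Hence, for an snc pair $(Y,\Sigma)$ and a divisor $E$ over $Y$, sections of $\Omega_Y^q(\log\Sigma)$ near the centre of $E$ have $\ord_E^{\log}\ge0$. A local generator of $\cO(K_Y+\Sigma)$ has $\ord_E^{\log}=\ld(E,Y,\Sigma)$.

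\begin{lemma}\label{lem:ord}
Let $X$ be $\Q$-factorial and let $\cF$ have corank $q$. Let $\omega$ be the wedge product of a basis of the rational $1$-forms annihilating $T_\cF$, and put $N=-\ddiv_X\omega$. Then $N\sim K_\cF-K_X$ and, for all $\D$ and $E$,
\[
\ord_E^{\log}\omega+\ord_EN=\ld(E,X,\D)-\ld(E,\cF,\D).
\]
\end{lemma}

\begin{proof}
On every model $Y$ we may take $K_{\cF_Y}=K_Y-\ddiv_Y\omega$. Therefore
\[
a(E,X,\D)-a(E,\cF,\D)=\ord_E\omega+\ord_EN.
\]
Let $z$ be a local equation of $E$, and rescale $\omega$ so that $\ord_E\omega=0$. Then $E$ is invariant if and only if $dz\wedge\omega$ vanishes along $E$. In that case $\ord_E^{\log}\omega=1$, and otherwise $\ord_E^{\log}\omega=0$. Thus $\ord_E^{\log}\omega=\ord_E\omega+1-\varepsilon(E)$.
\end{proof}

\section{Some approximation results}

\subsection{Fujita approximations}

The existence of Fujita approximations with negligible relative canonical divisor was conjectured by Li \cite{Li} and proved by Trusiani \cite{Tru}. We include a short proof of the version we need.

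\begin{lemma}\label{lem:fujita}
Let $L$ be a big divisor on a smooth projective variety $Y$ of dimension $n$, and let $Z\ge0$ satisfy $\vol(L+Z)=\vol(L)$. Then there are birational morphisms $p_j\colon Y_j\to Y$ from smooth projective varieties, and decompositions $p_j^*L\sim_\Q P_j+F_j$ with $P_j$ ample and $F_j\ge0$, such that
\[
P_j^n\to\vol(L),\qquad P_j^{n-1}\cdot(F_j+K_{Y_j/Y}+p_j^*Z)\to0.
\]
\end{lemma}

\begin{proof}
By \cite[Theorem A]{BFJ}, the derivative $d(G)=\frac1n\frac{d}{dt}\big|_{t=0}\vol(L+tG)$ exists and is linear in $G$. Consider any decompositions $p_j^*L\sim_\Q P_j+F_j$ with $P_j$ nef, $F_j\geq 0$ and $P_j^n\to\vol(L)$. For $G$ ample and $t>0$ we have
\[
\vol(L\pm tG)\ge P_j^n\pm nt\,P_j^{n-1}\cdot G,
\]
using \cite[Theorem 2.2.15]{Laz} for the minus sign. Hence $P_j^{n-1}\cdot G\to d(G)$ for ample $G$, and so for all $G$. Since $d(L)=\vol(L)$ and $d(Z)=0$, we get $P_j^{n-1}\cdot(F_j+Z)\to0$. It remains to control $K_{Y_j/Y}$.

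Fix an ample $H$ with $H-K_Y$ ample, and let $s>0$ be small and rational. By Fujita's theorem and the above, there are $p\colon Y'\to Y$ and $p^*L\sim_\Q P+F$, with $P$ ample and $F\geq0$, such that $Q=P+sH$ satisfies
\[
Q^n\ge\vol(L)+ns\,d(H)-s^2=\vol(L+sH)-o(s).
\]
The big divisor $Q+sK_{Y'/Y}$ has the form $s(K_{Y'}+\text{ample})$, so it has a minimal model $Y''$ by \cite{BCHM}. On a common resolution $W$ we have $Q+sK_{Y'/Y}=R+R'$, where $R$ is the pullback of a nef divisor on $Y''$ and $R'\ge0$ is exceptional over $Y''$. In particular $Q^n\le R^n\le\vol(L+sH)$.

The divisor $K_{W/Y'}$ is also exceptional over $Y''$. By the Khovanskii--Teissier inequality,
\[
s\,R^{n-1}\cdot K_{W/Y}=R^n-R^{n-1}\cdot Q\le R^n-Q^n=o(s).
\]
Moreover $L+sH-R\sim_\Q F+R'-sK_{Y'/Y}$, and this divisor is effective by the negativity lemma over $Y$. Fix $c>0$ such that $cL-H$ is big. As $s\to0$, the nef and big divisors $R/(1+cs)$ have all the required properties except ampleness. A small perturbation using Kodaira's lemma makes them ample.
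\end{proof}

\subsection{Base ideals on klt varieties}

The next result refines the equality of the non-nef and restricted base loci on klt varieties \cite{CD}. It is closely related to the envelope property of Boucksom--Jonsson \cite{BJ}, treated on unibranch varieties in \cite{Wu,FHX}. Those papers also use connected fibres and a maximum principle, as in Step 1 below. We give a direct proof.

\begin{proposition}\label{prop:unif}
Let $(T,B)$ be a projective klt pair, let $L_0$ be a pseudo-effective $\Q$-Cartier divisor, and let $A$ be ample. Then there is $m>0$ such that
\[
v\big(\fb(m(L_0+A))\big)\le m\,\sigma_v(L_0)
\]
for every divisorial valuation $v$.
\end{proposition}

\begin{proof}
After scaling, $A/2$ and $L=L_0+A/2$ are Cartier. Fix a rational $0<\eta<1$ with $\eta L_0+A/2$ ample, so that $\sigma_v(L)\le(1-\eta)\sigma_v(L_0)$.

Let $Y\to T$ be a resolution and put $J_k=\mathcal J(Y,\|kL\|)$. By \cite[\S\S11.1--11.2]{Laz}, we have $\fb(kL)\cO_Y\subset J_k$ and $J_{k+l}\subset J_kJ_l$, and there is an ample Cartier divisor $G_Y$ such that $J_k\otimes\cO(kL+G_Y)$ is globally generated for all $k$. In particular $v(J_k)\le k\sigma_v(L)$.

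Let $Y^{\rm an}$ be the Berkovich space of $Y$ over the trivially valued field $\C$; see \cite{Ber,BJ}. Its points are the real valuations, trivial on $\C$, of function fields of subvarieties of $Y$. It is compact, and $u\mapsto u(\mathfrak a)\in[0,\infty]$ is continuous for each ideal $\mathfrak a$. Put
\[
c(u)=\sup_k u(J_k)/k=\lim_k u(J_k)/k.
\]

\medskip
\textbf{Step 1: $c(u)$ depends only on the image $w\in T^{\rm an}$ of $u$.}
The fibre over $w$ is the analytification of a connected projective scheme over the completed residue field of $w$. So it suffices to show that $c$ is constant on $V^{\rm an}$ for each reduced irreducible component $V$ of this scheme.

Let $M_k=\min_{u\in V^{\rm an}}u(J_k)$ and $c_V=\sup_k M_k/k$. Clearly $c\ge c_V$ on $V^{\rm an}$. Trivialising $L$ at the centre of $w$, we regard the generators of $J_k\otimes\cO(kL+G_Y)$ as elements of the fixed finite dimensional space $H^0(V,G_Y)$.

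If $u$ lies over the generic point of $V$, then $s\mapsto e^{-u(s)}$ is a norm on this space, hence equivalent to the supremum norm. Thus $u(J_k)\le M_k+C_u$ for all $k$. It follows that $c(u)=c_V$, so $u(J_k)\le kc_V$. Such points $u$ are dense in $V^{\rm an}$, since the Abhyankar points already are \cite{Poi}. By continuity $u(J_k)\le kc_V$ on all of $V^{\rm an}$, and $c=c_V$ there. From now on we also write $c(w)$.

\medskip
\textbf{Step 2: if $c(w)<\infty$, there are a Cartier divisor $G$ on $T$ and a constant $C$ with $w(\fb(kL+G))\le kc(w)+C$ for all $k\geq1$.}
Let $w$ be a valuation of $\C(W)$, where $W\subset T$. If $W=T$, take any $G$ such that $G-G_Y$ has a non-zero section on $Y$. So assume $W\ne T$, and fix a resolution $\tilde W\to W$. By Step 1, no $J_k$ has a zero over the generic point of $W$. We will construct a section on $W$ and extend it to $T$.

\smallskip
\emph{(a) A divisor over $W$.}
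Take a log resolution $Y'\to T$ of $B$ and the ideal $I_W$ which dominates $Y$ and carries a relatively anti-ample divisor $R_1\ge0$, with all supports snc. Write $I_W\cO_{Y'}=\cO(-R_0)$ and put $R=R_0+\tau R_1$ with $0<\tau\ll1$. After slightly perturbing $R_1$, there is $\lambda>0$ such that
\[
K_{Y'}+S+B'=(K_T+B)+\lambda R,
\]
where $S$ is a prime divisor with image $W$, not a component of $B'$, and every component of $B'$ whose image contains $W$ has coefficient less than $1$. The negative part of $B'$ is exceptional over $T$. For all sufficiently ample $G$ on $T$, the divisor $A'=G-(K_{Y'}+S+B')$ is ample.

Put $B_S=B'|_S$. We claim that there is an integral divisor $H\ge0$ on $\tilde W$ such that
\begin{equation}\label{eq:H}
\ld(u|_{\C(W)},\tilde W)\le\ld(u,S,B_S)+u(H)
\end{equation}
for all divisorial valuations $u$ on $S$.

To see this, take a log resolution $\tilde S$ of $(S,B_S)$ mapping to $\tilde W$. Let $\Sigma$ be the reduced horizontal part of the crepant boundary. The horizontal coefficients are less than $1$, and the vertical part can be absorbed into $H$. So we may replace $(S,B_S)$ by $(\tilde S,\Sigma)$.

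Let $\nu$ be a local generator of $\cO(K_{\tilde W})$. By generic smoothness, the map $\nu\wedge\cdot\colon\Omega_{\tilde S}^{\dim S-\dim W}(\log\Sigma)\to\cO(K_{\tilde S}+\Sigma)$ is surjective over a dense open subset of $\tilde W$. Its image therefore contains $\cO(K_{\tilde S}+\Sigma-H)$ for some $H$. Taking $\ord_u^{\log}$ gives \eqref{eq:H}.

\smallskip
\emph{(b) Divisors on $\tilde W$.}
Choose a subvariety of $Y$ which is generically finite onto $W$, say of degree $d$, and a resolution $\tilde V$ of it mapping to $\tilde W$. Choose an ample Cartier divisor $G'$ on $\tilde W$ and a section $s_0\ne0$ of $G'-G_Y$ on $\tilde V$.

Let $s_j$ be a general section of $J_j\otimes\cO(jL+G_Y)$. The norm of $s_0\cdot s_j|_{\tilde V}$ is a section of $d(jL+G')$ on $\tilde W$. Write its divisor as $dj\,\Theta_j$, so that $\Theta_j\sim_\Q L+G'/j$. The value of a valuation $w'$ on a norm is the sum of the values of the extensions of $w'$, weighted by the local degrees. By Step 1, for any prescribed finite set of valuations $w'$ of $\C(W)$ we can therefore arrange that
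\begin{equation}\label{eq:theta}
w'(\Theta_j)\to c(w').
\end{equation}

Put $G_1=K_{\tilde W}+L+G'+(\dim W+1)H_0$, with $H_0$ very ample on $\tilde W$. For $j\ge k+1$ the sheaf
\begin{equation}\label{eq:sheaf}
\mathcal J\big(\tilde W,(k+1)\Theta_j\big)\otimes\cO(kL+G_1)
\end{equation}
is globally generated, by Nadel vanishing and Castelnuovo--Mumford regularity.

Now fix a Cartier divisor $G$ so ample that $A'$ is ample and that $G-G_1$ has a section $h\ne0$ on $\tilde W$ with the following two properties. First, $\ddiv h\ge H$. Second, multiplication by $h$ maps the pushforward of $\cO_{\tilde W}(G_1)$ into $\cO_W(G)$; for this, include in $h$ a factor from the conductor. Finally fix $l>0$ with $A'-G_Y/l$ ample. None of $G$, $h$, $l$ depends on $k$.

\smallskip
\emph{(c) Extension.}
Given $k$, take a log resolution $Y''\to Y'$ of $S+B'$ and $J_{kl}$. Write $J_{kl}\cO_{Y''}=\cO(-\Xi)$ and
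\[
K_{Y''}+S''+B''=(K_{Y'}+S+B')+\Xi/l,
\]
where $S''$ is the strict transform of $S$. The divisor
\[
kL+G-(K_{Y''}+S''+B'')=(A'-G_Y/l)+\tfrac1l(klL+G_Y-\Xi)
\]
is nef and big. By Kawamata--Viehweg vanishing, every section of $kL+G-\lfloor B''\rfloor$ on $S''$ extends to $Y''$. The extension gives a section of $kL+G$ on $T$, because the negative part of $B''$ is exceptional.

Consequently, a section $s$ of $kL+G$ on $W$ extends to $T$ provided that
\begin{equation}\label{eq:cond}
u(s)>u(J_{kl})/l-\ld(u,S,B_S)
\end{equation}
for each of the finitely many components $u$ of $B''|_{S''}$.

We have $u(J_{kl})/l\le kc(u)$. By \eqref{eq:theta}, for $j\gg0$ we get $(k+1)u(\Theta_j)\ge u(J_{kl})/l$ for all these $u$, and also $(k+1)w(\Theta_j)\le(k+1)c(w)+1$. Let $f$ be a general section of \eqref{eq:sheaf} and put $s=fh$.

If $u$ is trivial on $\C(W)$, then $u(J_{kl})=0$ and $\ld(u,S,B_S)>0$, so \eqref{eq:cond} holds. Otherwise $u(f)>(k+1)u(\Theta_j)-\ld(u|_{\C(W)},\tilde W)$, and \eqref{eq:cond} follows from \eqref{eq:H}. Hence $s$ extends to $T$. Subadditivity of multiplier ideals gives $w(f)\le(k+1)w(\Theta_j)$. So $w(s)\le(k+1)c(w)+1+w(h)$, which proves Step 2.

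\medskip
\textbf{Step 3: compactness.}
Put $\fb_m=\fb(m(L_0+A))$. Since $mA/2-G$ is free for $m\gg0$, Step 2 gives
\begin{equation}\label{eq:limsup}
\limsup_m u(\fb_m)/m\le c(u)\qquad\text{for all }u\in Y^{\rm an}.
\end{equation}
Choose $m_0$ such that $\fb_{m_0}$ cuts out the stable base locus, and consider the compact set $\mathcal K=\{u:u(\fb_{m_0})=1\}$.

We have $c>0$ on $\mathcal K$. Indeed, if $c(u)=0$, then $c$ also vanishes at the trivial valuation of the centre of $u$. By \eqref{eq:limsup} this centre does not lie over the stable base locus, so $u\notin\mathcal K$.

Hence each $u\in\mathcal K$ satisfies $(1-\eta)u(\fb_m)/m<u(J_k)/k$ for some $m$ and $k$. This condition is open in $u$, and it persists when $m$ is replaced by a multiple. So one multiple $m$ of $m_0$ works on all of $\mathcal K$. A divisorial valuation $v$ either has $v(\fb_{m})=0$ or is proportional to a point of $\mathcal K$. In both cases
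\[
(1-\eta)v(\fb_m)/m\le\sigma_v(L)\le(1-\eta)\sigma_v(L_0).\qedhere
\]
\end{proof}

\section{Base loci associated to differential forms}

This section contains the main estimate. We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$. We use the theorems of Aubin and Yau, Ko\l odziej's uniform estimate for densities bounded in $L^p$ with $p>1$, and the Chern--Levine--Nirenberg inequality. All of these can be found in \cite{GZ}.

\begin{proposition}\label{prop:bochner}
Let $Y$ be a smooth projective variety of dimension $n$ and let $(Y,B)$ be klt. Let $D$, $M$, $A$ be ample and let $Z\ge0$, with
\[
K_Y+B+M\sim_\Q D+Z.
\]
Let $\omega\ne0$ be a rational $q$-form and let $N$ be an integral divisor with $\ddiv_Y\omega+N\ge0$. Assume that $L=N+D+A$ is big and that $\vol(L+Z)=\vol(L)$. Then:
\begin{enumerate}
\item $\vol(L)\ge2^{-n}A^n$;
\item $\sigma_E(L)\le\ord_E^{\log}\omega+\ord_EN$ for every prime divisor $E$ over $Y$.
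\end{enumerate}
\end{proposition}

\begin{proof}
Regard $\omega$ as a holomorphic section of $\Omega^q_Y\otimes\cO(N)$, and fix a hermitian metric on $\cO(N)$ with curvature $\theta_N$. Fix K\"ahler forms $\theta_D$, $\theta_M$, $2\alpha_0$ in the classes of $D$, $M$, $A$. Put $\theta=\theta_N+\theta_D+2\alpha_0$, and fix $0<\beta\le1$ with $\theta_M+\beta\theta\ge0$.

Given a divisor $G\ge0$ and a smooth form $\Theta_G$ in its class, define $f_G$ by $\Theta_G+dd^cf_G=[G]$ and $\sup f_G=0$. Fix $\Theta_B$, $\Theta_Z$ and a smooth volume form $\mu$ on $Y$ with
\[
\Ric\mu=\Theta_B+\theta_M-\theta_D-\Theta_Z.
\]
Since $(Y,B)$ is klt, $e^{-f_B}\in L^p(\mu)$ for some $p>1$.

\medskip
\textbf{Step 1: the metrics.}
Take the sequence of Lemma \ref{lem:fujita}, and write $P=P_j$, $F=F_j$, $K=K_{Y_j/Y}$. Choose a K\"ahler form $\kappa$ in the class of $P$, put $\Theta_F=\theta-\kappa$, and choose $\Theta_K$. Then $\mu'=e^{-f_K}\mu$ is a smooth volume form on $Y_j$, and $\Ric\mu'=\Ric\mu-\Theta_K$.

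Let $k$ clear the denominators of $B,Z,F,K$. For each of these four divisors $G$, and for $0<\delta<1$, put
\[
\chi_G=\tfrac1k\log(e^{kf_G}+\delta^k),\quad \tau_G=\frac{\delta^k}{e^{kf_G}+\delta^k},\quad G_\delta=\Theta_G+dd^c\chi_G.
\]
The function $\chi_G$ is smooth. It is a convex function of $f_G$ with derivative $1-\tau_G$, so
\[
G_\delta\ge\tau_G\Theta_G\ge-\zeta,\qquad\text{where }\zeta=C_j\Big(\sum_G\tau_G\Big)\kappa
\]
and $C_j>0$ is independent of $\delta$. Put $\cE=F_\delta+K_\delta+Z_\delta+4\zeta$. Then $\cE\ge0$ and $\cE\ge F_\delta$. Below, $C$ denotes positive constants independent of both $j$ and $\delta$.

By Yau's theorem there is a K\"ahler form $\alpha_0+dd^c\psi$ on $Y$, with $\sup\psi=0$, whose volume form is proportional to $e^{-\chi_B}\mu$. Since $\frac12\le e^{-\chi_B}\le e^{-f_B}$, Ko\l odziej's estimate applies uniformly. For $\alpha=2\alpha_0+dd^c\psi$ we obtain
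\begin{equation}\label{eq:alpha}
|\psi|\le C,\qquad\alpha\ge\alpha_0,\qquad\alpha^n\ge C^{-1}e^{-\chi_B}\mu.
\end{equation}
By the Aubin--Yau theorem there is a K\"ahler form $g=\kappa+dd^c\phi$ on $Y_j$ with
\begin{equation}\label{eq:MA}
g^n=e^{\beta(\phi+\chi_F)+\chi_K+\chi_Z-\chi_B}\mu'.
\end{equation}

Fix $j$ for the moment and let $\delta\to0$. Since $e^{\chi_K}\le e^{f_K}+\delta$ and $e^{-\chi_B}\le\min(e^{-f_B},\delta^{-1})$, we have
\[
C^{-1}e^{\beta f_F+f_K+f_Z}\le e^{-\beta\phi}g^n/\mu'\le C(1+e^{f_K-f_B}),
\]
and the right hand side lies in $L^p(\mu')$. As $\int g^n=P^n$, the left inequality and Jensen's inequality bound $\int\phi\,\mu'$ from above, and hence bound $\sup\phi$ from above. The right inequality bounds $\sup\phi$ from below, and shows that $g^n/\mu'$ is bounded in $L^p$. By Ko\l odziej's estimate, $\|\phi\|_\infty$ is bounded independently of $\delta$.

The Chern--Levine--Nirenberg inequality now bounds $\int|f_G|\,\kappa\wedge g^{n-1}$ independently of $\delta$. Since $\tau_G\le\delta^{k/2}+2|f_G|/|\log\delta|$, it follows that $\int\zeta\wedge g^{n-1}\to0$. Therefore
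\[
\int\cE\wedge g^{n-1}\to P^{n-1}\cdot(F+K+Z).
\]
The $L^p$ bound also gives $\int_\cB g^n\to0$, where $\cB=\{\min(f_K,f_F)<\log\delta\}$.

By Lemma \ref{lem:fujita} we can thus choose $\delta=\delta_j$ so that
\begin{equation}\label{eq:small}
\int\cE\wedge g^{n-1}\to0\quad\text{and}\quad\int_\cB g^n\to0\qquad\text{as }j\to\infty.
\end{equation}

\medskip
\textbf{Step 2: the Bochner formula.}
We have $dd^c(\phi+\chi_F)=g+F_\delta-\theta$. Hence \eqref{eq:MA} gives
\begin{align*}
\Ric g&=(\theta_M+\beta\theta)-\theta_D-\beta g+B_\delta-Z_\delta-K_\delta-\beta F_\delta\\
&\ge-(\theta_D+g+\cE).
\end{align*}
Where $\omega\ne0$, the Bochner formula bounds $\tr_g(dd^c\log|\omega|_g^2+\theta_N)$ below by the sum of the $q$ smallest eigenvalues of $\Ric g$. The form $\theta_D+g+\cE$ is positive, so this sum is at least $-\tr_g(\theta_D+g+\cE)$. Therefore the function
\[
u=\log|\omega|_g^2-\phi-\chi_F+\psi
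\]
satisfies
\[
\tr_gdd^cu\ge\tr_g\alpha-2n-2\tr_g\cE.
\]
Let $\xi$ be a smooth convex function with $\xi=0$ on $(-\infty,0]$ and $\xi'=1$ on $[1,\infty)$. For every real $t$, the function $\xi(u-t)$ is smooth on all of $Y_j$, and $dd^c\xi(u-t)\ge\xi'(u-t)\,dd^cu$. By Stokes' theorem,
\begin{equation}\label{eq:int}
\int\xi'(u-t)\,(\tr_g\alpha-2n)\,g^n\le2n\int\cE\wedge g^{n-1}.
\end{equation}
Letting $t\to-\infty$ gives $A\cdot P^{n-1}\le2P^n+o(1)$. Since $A\cdot P^{n-1}\ge(A^n)^{1/n}(P^n)^{1-1/n}$ and $P^n\to\vol(L)>0$, this proves (1).

\medskip
\textbf{Step 3: a bound outside a small set.}
Put $\varphi=\phi+f_F$. Since $\theta+dd^c\varphi=g+[F]$, this is the pullback of a $\theta$-plurisubharmonic function on $Y$. Outside $\cB$, both $\chi_K-f_K$ and $\chi_F-f_F$ are at most $\log2$. So \eqref{eq:MA} gives
\begin{equation}\label{eq:dens}
g^n\ge C^{-1}e^{\beta\varphi+f_Z}\mu\ \text{ everywhere},\qquad g^n\le Ce^{\beta\varphi-\chi_B}\mu\ \text{ outside }\cB.
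\end{equation}
We have $\int g^n\to\vol(L)$. The first inequality and Jensen's inequality give $\int\varphi\,\mu\le C$. The second, with \eqref{eq:small}, gives $\sup\varphi\ge-C$ for large $j$. By compactness of normalised $\theta$-plurisubharmonic functions on $Y$, we conclude that $\sup\varphi\le C$ and $\|\varphi\|_{L^1(\mu)}\le C$.

Consider a point outside $\cB$ at which $\tr_g\alpha\le2n+1$. There $\alpha_0\le\alpha\le(2n+1)g$, so $|\omega|_g\le C$. Comparing volume forms by \eqref{eq:alpha} and \eqref{eq:dens} gives $\varphi\ge-C$ at this point. Hence $u\le t_0$ at all such points, for a constant $t_0$ independent of $j$.

Taking $t=t_0$ in \eqref{eq:int}, we get
\[
\int_{\{u>t_0+1\}\setminus\cB}g^n\le2n\int\cE\wedge g^{n-1}+2n\int_\cB g^n\to0.
\]
Let $\cB'=\cB\cup\{u>t_0+1\}$. For every $R>0$, \eqref{eq:dens} gives
\[
\mu(\cB')\le\mu\{\beta\varphi+f_Z<-R\}+Ce^R\int_{\cB'}g^n\le C/R+o(1).
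\]
We have shown that
\begin{equation}\label{eq:key}
|\omega|_g^2\le Ce^{\varphi}\ \text{ outside }\cB',\qquad\text{and }\mu(\cB')\to0\text{ as }j\to\infty.
\end{equation}

\medskip
\textbf{Step 4: the estimate near $E$.}
Put $o=\ord_E^{\log}\omega+\ord_EN$ and $\sigma=\sigma_E(L)$. Let $\hat Y\to Y$ be a smooth projective model containing $E$. Take a small polydisc $U$ around a general point of $E$, with coordinates $(z,w_2,\dots,w_n)$ and $E=\{z=0\}$. On $U\setminus E$ put
\[
\gamma=\frac{i\,dz\wedge d\bar z}{|z|^2}+\sum_a i\,dw_a\wedge d\bar w_a .
\]
By the definition of $o$, we have $|\omega|^2_\gamma\ge C^{-1}|z|^{2o}$.

Let $V_\theta$ be the upper envelope of the non-positive $\theta$-plurisubharmonic functions. Its generic Lelong number along $E$ is $\sigma$; see \cite{Bou}. Hence
\[
\varphi\le V_\theta+C\le\sigma\log|z|^2+C\qquad\text{on }U.
\]

For small $r>0$ let $U_r=U\cap\{r<|z|<2r\}$. Its $\gamma$-volume does not depend on $r$, and neither do the constants below. Fix a hermitian metric on $\cO(E)$, with canonical section $s_E$ and Chern connection $\nabla$. For a sufficiently large fixed K\"ahler form $\hat\kappa$ on $\hat Y$,
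\[
\kappa_r:=\hat\kappa+dd^c\log(|s_E|^2+r^2)\ge\frac{\hat\kappa}{2}+\frac{r^2\,i\,\nabla s_E\wedge\overline{\nabla s_E}}{2\pi(|s_E|^2+r^2)^2}.
\]
On $U_r$ we have $\nabla s_E=dz+O(r)$, and so $\gamma\le C\kappa_r$. The positive current $\theta+dd^c\varphi$ equals $g$ on a dense Zariski open set. Therefore
\[
\int_{U_r}g\wedge\gamma^{n-1}\le C\int_{\hat Y}(\theta+dd^c\varphi)\wedge\kappa_r^{n-1}=C\int_{\hat Y}\theta\wedge\hat\kappa^{n-1}.
\]
It follows that $g\le C\gamma$ on a subset of $U_r$ of at least half its $\gamma$-volume.

For fixed $r$, the measures $\gamma^n$ and $\mu$ are comparable on $U_r$. By \eqref{eq:key}, for $j\gg0$ this subset contains a point outside $\cB'$. At that point
\[
r^{2o}\le C|\omega|_\gamma^2\le C|\omega|_g^2\le Ce^\varphi\le Cr^{2\sigma}.
\]
Letting $r\to0$ gives $\sigma\le o$, which is (2).
\end{proof}

\begin{theorem}\label{thm:sigma}
Let $(X,B)$ be a projective log canonical pair, and assume that $D$ and $D-(K_X+B)$ are nef. Let $\omega\ne0$ be a rational $q$-form such that $N=-\ddiv_X\omega$ is $\Q$-Cartier. Then $N+D$ is pseudo-effective and, for every prime divisor $E$ over $X$,
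\[
\sigma_E(N+D)\le\ord_E^{\log}\omega+\ord_EN.
\]
\end{theorem}

\begin{proof}
Take a log resolution $\pi\colon Y\to X$ and write $K_Y+B_Y=\pi^*(K_X+B)+Z$, where $B_Y$ is an snc boundary and $Z\ge0$ is exceptional. Fix an ample divisor $H\ge0$ on $Y$ such that $\pi^*(N+D)+H$ is big, and a Cartier divisor $H_X\ge\pi_*H$.

Choose an exceptional divisor $R\ge0$ such that $N_Y=\pi^*N+R$ is integral, $\ddiv_Y\omega+N_Y\ge0$, and $R$ is at least the exceptional part of $\pi^*H_X$. For $0\le t\le1$ put
\[
L_t=N_Y+\pi^*D+tH.
\]
If $\ddiv f+k(L_t+Z)\ge0$, then $\ddiv_Xf+k(N+D+H_X)\ge0$. Pulling back shows that $\ddiv f+kL_t$ is non-negative along the exceptional divisors, and hence everywhere. Thus $\vol(L_t+Z)=\vol(L_t)$.

Suppose that $t>0$ is rational and that $L_t$ is big. For $0<s\ll t$ we apply Proposition \ref{prop:bochner}, with $N$, $B$, $D$, $A$, $M$ replaced respectively by
\begin{gather*}
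N_Y,\qquad(1-s)B_Y,\qquad\pi^*D+\tfrac t2H,\qquad\tfrac t2H,\\
\pi^*(D-K_X-B)+\tfrac t2H+sB_Y.
\end{gather*}
With $n=\dim X$, it gives
\[
\vol(L_t)\ge(t/4)^nH^n,\qquad\sigma_E(L_t)\le\ord_E^{\log}\omega+\ord_EN+\ord_ER.
\]
The divisor $L_1$ is big and the volume is continuous. So the first inequality shows that $L_t$ is big for all $t>0$. Hence $L_0=\pi^*(N+D)+R$ is pseudo-effective, and so is $N+D$. To conclude, let $t\to0$ in the second inequality and use \eqref{eq:s1}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:base}]
Let $\omega$ and $N$ be as in Lemma \ref{lem:ord}. After perturbing $B$, we may assume that $D-(K_X+B)$ is ample. Then $D_0-(K_X+B)$ is ample for $D_0=(1-\delta)D$ and a small rational $\delta>0$. By Theorem \ref{thm:sigma} and Lemma \ref{lem:ord}, $N+D_0$ is pseudo-effective and
\begin{equation}\label{eq:D0}
\sigma_E(N+D_0)\le\ld(E,X)-\ld(E,\cF)\qquad\text{for all }E.
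\end{equation}

By the base point free theorem \cite[Theorem 3.3]{KM}, there is a contraction $X\to U$ such that $D$ is $\Q$-linearly equivalent to the pullback of an ample divisor $D_U$. Over $U$, the divisor $-(K_X+B)$ is ample and $N$ is pseudo-effective. By \cite[Corollary 1.3.2]{BCHM}, an $N$-MMP over $U$ ends with a model $X'$ on which $N$ becomes semiample over $U$. We obtain a contraction $h\colon X'\to T$ over $U$ and a divisor $N_T$ which is ample over $U$. On a common resolution of $X$ and $X'$ we have
\[
N\sim_\Q h^*N_T+R,
\]
where $R\ge0$ is exceptional over $X'$.

Choose a klt pair $(X,B^+)$ with $K_X+B^+\sim_\Q D$. Its transform on $X'$ is crepant to it, hence klt, and its log canonical divisor is $\Q$-linearly trivial over $T$. By \cite[Theorem 0.2]{Amb}, there is a klt pair $(T,B_T)$.

The divisor $L_T=N_T+(1-\delta)D_U$ on $T$ is pseudo-effective, because $h^*L_T$ is the pushforward of $N+D_0$ up to $\Q$-linear equivalence. For small rational $\eta>0$, the divisor
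\[
N_T+D_U-(1-\eta)L_T=\eta N_T+(\delta+\eta-\delta\eta)D_U
\]
is ample. Apply Proposition \ref{prop:unif} with $L_0=(1-\eta)L_T$. It gives a sufficiently divisible $m$ such that $v(\fb(m(N_T+D_U)))\le m\sigma_v(L_T)$ for all divisorial valuations $v$.

Given $E$, let $v$ be the restriction of $\ord_E$ to $\C(T)$, which is divisorial or trivial. By \eqref{eq:s1} and \eqref{eq:s2},
\[
\tfrac1m\ord_E\fb(m(N+D))\le\ord_ER+\sigma_v(L_T)\le\sigma_E(N+D_0).
\]
The theorem now follows from \eqref{eq:D0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypotheses lift to a small $\Q$-factorialisation, and the conclusion descends from it. So we may assume that $X$ is $\Q$-factorial.

Take $m\ge2$ as in Theorem \ref{thm:base}, and put $\fb=\fb(m(K_\cF-K_X+D))$. Let $m\Gamma$ be a general member of $|m(K_\cF-K_X+D)|$. The required $\Q$-linear equivalence is clear.

Let $Y\to X$ be a log resolution of $\D$ and $\fb$. The crepant pullback of $\D+\Gamma$ is the sum of a fixed snc divisor and $\frac1m$ times a general member of a free linear system. By Bertini's theorem its support is snc. The coefficient of a component $E$ of the fixed divisor is
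\[
1-\ld(E,X,\D)+\tfrac1m\ord_E\fb\le1-\ld(E,\cF,\D)\le1.
\]
Hence $(X,\D+\Gamma)$ is log canonical.
\end{proof}

\section{Proof of corollaries}

\begin{proof}[Proof of Corollary \ref{cor:zero}]
If $-(K_X+B)$ is big, apply Theorem \ref{thm:main} with $D=0$.

Suppose that $N=K_\cF-K_X$ is big. We may assume that $X$ is $\Q$-factorial. Write $N\sim_\Q A+G$ with $A$ ample and $G\ge0$. For small rational $s>0$,
\[
sN\sim_\Q (K_X+B+sG)+(sA-K_X-B)
\]
is the sum of a klt log canonical divisor and an ample divisor. By \cite{BCHM}, the section ring of $N$ is finitely generated. So there is $m\geq2$ with $\frac1m\ord_E\fb(mN)=\sigma_E(N)$ for all $E$. By Theorem \ref{thm:sigma} and Lemma \ref{lem:ord}, the inequality of Theorem \ref{thm:base} holds with $D=0$. We finish as in the proof of Theorem \ref{thm:main}.
\end{proof}

For the next two proofs, call a $\Q$-Cartier divisor $G$ \emph{good} if $G-(K_X+\Theta)$ is ample for some klt pair $(X,\Theta)$. Theorem \ref{thm:main} has the following consequence.
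\begin{itemize}
\item[$(*)$] If $G$ is nef and good and $A$ is ample, then $G+K_\cF+\D+A$ is good.
\end{itemize}
Indeed, apply the theorem with $D=G$, and take $\Theta=(1-s)(\D+\Gamma)+sB$ for small $s>0$.

\begin{proof}[Proof of Corollary \ref{cor:van}]
The divisor $G=\frac12(L-K_\cF-\D)$ is ample, and it is good because $-(K_X+B)$ is nef. By $(*)$ with $A=G$, the divisor $L$ is good. Now apply Kawamata--Viehweg vanishing.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bpf}]
Put $H=K_\cF+\D+A$, and choose an integer $k>0$ such that $kA/2$ is good. The divisors $G_i=iH+(k-i)A/2$, for $0\le i\le k$, are nef and satisfy
\[
G_{i+1}=G_i+K_\cF+\D+A/2.
\]
By $(*)$ and induction, $G_k=kH$ is good. Hence $H$ is semiample by the base point free theorem.
\end{proof}

We end with the examples showing that Theorem \ref{thm:main} is sharp.

\begin{example}\label{ex:nec}
Let $(X,B)$ be a projective klt pair and let $D$ be $\Q$-Cartier. Suppose that the conclusion of Theorem \ref{thm:main} holds for all log canonical foliated pairs on $X$.

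First take $T_\cF=T_X$. For any $x\in X$ there is a log canonical pair $(X,\D)$ with $x$ as a log canonical centre: add to $B$ a suitable multiple of a sum of many general very ample divisors through $x$. The resulting $\Gamma\sim_\Q D$ must avoid $x$. Thus $D$ is semiample.

Next take $T_\cF=0$ and $\D=0$. We get $D\sim_\Q K_X+\Gamma$ with $(X,\Gamma)$ log canonical. So for every ample $A$, the divisor $D+A$ satisfies condition (2) with respect to the klt boundary $(1-s)\Gamma+sB$, for $0<s\ll1$.
\end{example}

\begin{example}\label{ex:big}
Let $X$ be a smooth compact irreducible quotient of the bidisc, and let $\cF$ be one of its two tautological foliations. Then $K_X$ is ample, $\cF$ is regular, and $\kappa(K_\cF)=-\infty$; see \cite[Chapter 9]{Bru}. Take $B=0$ and $D=K_X$. Then $D$ is ample and $D-K_X$ is nef, but there is no effective $\Gamma\sim_\Q K_\cF-K_X+D=K_\cF$.
\end{example}

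\begin{example}\label{ex:coeff}
Let $C$ be a curve of genus $g\ge2$, and let $M$ be a very general divisor class of degree one on $C$. Let $\cF$ be the foliation by the fibres of $p\colon X=C\times\mathbb P^1\to C$. The Cartier divisor $D=p^*(K_C+M)$ is nef, and $D-K_X$ is ample.

Every $\Gamma$ as in Theorem \ref{thm:main} is the pullback of an effective divisor $\Gamma_C\sim_\Q M$. The classes in $\mathrm{Pic}^1(C)$ which are $\Q$-linearly equivalent to a divisor supported at fewer than $g$ points lie in countably many proper subvarieties. So $\Gamma_C$ has at least $g$ components, and some coefficient of $\Gamma$ lies in $(0,1/g]$.
\end{example}

\end{document}
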